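# Clifford lattices and smooth solutions of the Schwarzian KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the correspondence between Clifford's point-circle configurations and the discrete Schwarzian KP (dSKP) equation extends to the underlying differential equations. A smooth map with $\Phi_x\neq0$ solves the Schwarzian KP equation if and only if, on every compact subset of its domain, it is a limit of lattices of Clifford configurations. The same characterization is established for the SKP mappings of Konopelchenko and Schief, provided that their type does not change, and for the quasi-conformal mappings of Schwarzian Boussinesq type. The lattices satisfy the multi-ratio relation exactly, and the error is $O(\epsilon^2)$ in any prescribed $C^r$ norm. No analyticity is assumed and the shape of the domain is unrestricted.

## 1 Introduction

The Schwarzian KP (SKP) equation arose in the Painlevé analysis of the Kadomtsev–Petviashvili equation [2]. Its discrete counterpart is a Möbius invariant relation between six points [3, 4]. Konopelchenko and Schief [1] discovered that this relation characterizes Menelaus and Clifford configurations, so that solutions of the dSKP equation are lattices of such configurations. By Taylor expansion, they also associated these lattices with particular families of quasi-conformal mappings.

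The discrete side of this correspondence has since been developed in many directions. It has been extended to quaternions [5] and related to Desargues' theorem [6, 7]. It has a place in the classification of octahedron equations [8] and in the theory of circle patterns and dimers [9, 10], and its Cauchy problem has been solved combinatorially [11].

The passage to the continuum has received less attention. A solution of the *whole* SKP hierarchy yields exact lattices if it can be evaluated at Miwa shifts of all the times [4, 12]. Otherwise, the treatments known to us are formal [1, 13]. They show that the discrete equation is consistent with a differential equation, but not that there are Clifford lattices near a given solution of the latter.

Convergence theorems do exist for other lattices. They rely on hyperbolic Goursat problems [14], on analytic Cauchy data [15], on the ellipticity of circle patterns and discrete conformal maps [16, 17], or on a well-posed initial value problem [18]. In the present setting the solutions need not be analytic, the three-dimensional limit equations are not elliptic, and the discrete Cauchy problem may amplify errors exponentially.

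Here, the theorem of [1] is carried over to the continuum, in both directions. Just as six generic points obey the dSKP relation precisely when they belong to a Clifford configuration, a smooth map obeys the SKP equation precisely when it is a limit of Clifford lattices (Theorem 1). The discretization of quasi-conformal mappings proposed in [1] is likewise turned into necessary and sufficient conditions (Theorems 2 and 3).

Section 2 contains the definitions. In Section 3, the construction of exact lattices is reduced to linear estimates by the corrector method of Strang [19], with duality taking the place of time stepping. Section 4 deals with the SKP equation by means of a difference version of an identity of Treves [20]. Section 5 is devoted to the natural continuum limit and rests on the commutator method for Carleman estimates [21, Ch. 28]. Mesh-uniform estimates of that kind are known for elliptic and wave operators [22, 23]; the ones needed here are proved in full. Section 6 treats the Boussinesq reduction.

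## 2 The dSKP equation and Clifford lattices

Let six complex numbers $\Phi_k,\Phi_{\bar k}$, $k=1,2,3$, be attached to the vertices of an octahedron, with $k$ opposite to $\bar k$. The dSKP relation $M(\Phi_{\bar1},\Phi_3,\Phi_{\bar2},\Phi_1,\Phi_{\bar3},\Phi_2)=-1$ of [1] reads

$$
\frac{\Phi_3-\Phi_{\bar1}}{\Phi_1-\Phi_{\bar3}}\;
\frac{\Phi_1-\Phi_{\bar2}}{\Phi_2-\Phi_{\bar1}}\;
\frac{\Phi_2-\Phi_{\bar3}}{\Phi_3-\Phi_{\bar2}}=1. \tag{2.1}
$$

For generic points, it holds if and only if the circumcircles of four alternate faces are concurrent [1, Theorem 2]. If adjacent vertices carry distinct values, (2.1) is equivalent to $H=0$, where

$$
H=\Phi_1\Phi_{\bar1}(s_2-s_3)+\Phi_2\Phi_{\bar2}(s_3-s_1)+\Phi_3\Phi_{\bar3}(s_1-s_2),\qquad s_k=\Phi_k+\Phi_{\bar k}.
$$

This cubic is translation invariant and changes at most its sign under the symmetries of the octahedron. With $d_k=\Phi_k-\Phi_{\bar k}$ and $\pi_k=(\Phi_k-\Phi_3)(\Phi_{\bar k}-\Phi_3)$, it takes the two forms

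$$
4H=-(s_1-s_2)(s_2-s_3)(s_3-s_1)-\sum_{\rm cyc}d_1^2(s_2-s_3), \tag{2.2}
$$

$$
H=\pi_1(s_2-s_3)-\pi_2(s_1-s_3). \tag{2.3}
$$

We now consider a grid $\Gamma_\epsilon$ generated by three step vectors $h_k(\epsilon)$. The shifts are denoted by $T_k$, and we set $u_k=T_ku$, $u_{\bar k}=T_k^{-1}u$. From now on, $s_k$ and $d_k$ also stand for the operators $T_k\pm T_k^{-1}$. Each grid point is the centre of an octahedron, whose vertices are obtained by adding $\pm h_k$. In three dimensions these octahedra make up two disjoint copies of the face-centred cubic lattice used in [1].

A map is said to define a *Clifford lattice on a compact set $K$* if, on every octahedron with centre in $\Gamma_\epsilon\cap K$, its values at adjacent vertices are distinct and (2.1) holds.

**Definition.** A smooth map $\Phi:\Omega\to\mathbb C$ on a domain $\Omega$ is *Clifford approximable* if, for every compact $K\subset\Omega$ and every $r$, there are maps $\Phi^\epsilon$, $0<\epsilon<\epsilon_0$, which define Clifford lattices on $K$ and satisfy

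$$
\|\Phi^\epsilon-\Phi\|_{C^r(\Omega)}\le C\epsilon^2 .
$$

On a three-dimensional grid, all the configurations may then be taken to be generic. Indeed, (2.1) can be solved for either $\Phi_3$ or $\Phi_{\bar3}$. Hence five vertices of any one octahedron may be perturbed freely, the equations being restored layer by layer above and below it. Finitely many arbitrarily small perturbations of this kind remove all degeneracies.

## 3 From approximate to exact lattices

The grids used below have $O(\epsilon^{-6})$ points in any compact set, at mutual distances at least $c\epsilon^3$. In each case there is a normalization $\mathcal F_\epsilon[u]=\pm\epsilon^{-\nu}H[u]$, $\nu\le6$, which, for smooth $u$, is a smooth even function of $\epsilon$ near $\epsilon=0$.

Let $\Phi$ be a smooth solution of $\mathcal F_0[\Phi]=0$ and let $P$ be the linearization of $\mathcal F_0$ at $\Phi$. Let $P_\epsilon$ be the linearization of $\mathcal F_\epsilon$ at a map

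$$
\Psi=\Phi+\epsilon^2v^{(1)}+\dots+\epsilon^{2J}v^{(J)}. \tag{3.1}
$$

Transposes are denoted by a superscript $t$. Unless stated otherwise, norms of grid functions are $\ell^2$ norms. Consider the following two conditions.

**(A)** For every $r$ there is an $r'$ such that, for every $f\in C^{r'}(\Omega)$, some $v\in C^r_c(\Omega)$ satisfies $Pv=f$ on $K$.

**(B)** For every $\Psi$ of the form (3.1) with sufficiently differentiable $v^{(j)}$, the estimate $\|w\|\le C\|P_\epsilon^tw\|$ holds for all small $\epsilon$ and all grid functions $w$ supported in $K$.

Neither condition is affected if $P$ or $P_\epsilon$ is divided by a smooth non-vanishing function, or if their coefficients are altered away from $K$.

**Lemma 1.** *If (A) and (B) hold then, for every $r$, there are maps $\Phi^\epsilon=\Phi+O(\epsilon^2)$ in $C^r(\Omega)$ with $H[\Phi^\epsilon]=0$ on $\Gamma_\epsilon\cap K$.*

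**Proof.** Fix $J$ with $2J\ge3r+8$. Taylor expansion gives

$$
\mathcal F_\epsilon[\Psi]=\sum_{j=1}^J\epsilon^{2j}\big(Pv^{(j)}-f^{(j)}\big)+O(\epsilon^{2J+2}),
$$

where $f^{(j)}$ is a differential polynomial in $\Phi,v^{(1)},\dots,v^{(j-1)}$. By (A), the equations $Pv^{(j)}=f^{(j)}$ may be solved successively on $K$, with any prescribed finite differentiability. The norm of $\mathcal F_\epsilon[\Psi]$ on $\Gamma_\epsilon\cap K$ is then $O(\epsilon^{2J-1})$.

Regard $P_\epsilon$ as a map from functions on the vertices of the octahedra centred in $K$ to functions on their centres. By (B), it has a right inverse $G$ whose norm is bounded uniformly in $\epsilon$. Write

$$
\mathcal F_\epsilon[\Psi+v]=\mathcal F_\epsilon[\Psi]+P_\epsilon v+\mathcal N(v).
$$

Since $H$ is cubic and the $\ell^2$ norm dominates the maximum norm,

$$
\|\mathcal N(v)-\mathcal N(\tilde v)\|\le C\epsilon^{-6}(\|v\|+\|\tilde v\|)\|v-\tilde v\|
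$$

on the unit ball. Thus $v\mapsto-G(\mathcal F_\epsilon[\Psi]+\mathcal N(v))$ is a contraction of a ball of radius $O(\epsilon^{2J-1})$. Its fixed point satisfies $\mathcal F_\epsilon[\Psi+v]=0$ on $\Gamma_\epsilon\cap K$.

Finally, extend $v$ by means of disjoint bump functions of width $c\epsilon^3$. The extension has $C^r$ norm $O(\epsilon^{2J-1-3r})$, so that $\Phi^\epsilon=\Psi+v$ has the required properties. ∎

Condition (A) also follows from an estimate. Let $\Sigma\supset K$ be an open slab between two parallel coordinate planes. Let $\Lambda=(1-\Delta')^{1/2}$, where $\Delta'$ is the Laplacian in the two tangential variables.

**Lemma 2.** *Suppose that $P$ has smooth coefficients on $\mathbb R^3$, that the planes parallel to $\partial\Sigma$ are non-characteristic, and that for every integer $l\ge0$*

$$
\|\Lambda^{-l}w\|_{L^2}\le C_l\|\Lambda^{-l}P^tw\|_{L^2},\qquad w\in C_c^\infty(\Sigma). \tag{3.2}
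$$

*Then (A) holds.*

**Proof.** After a cut-off, we may take $f\in C^l_c$. By (3.2), $|\int fw|\le C\|\Lambda^{-l}P^tw\|_{L^2}$. The Hahn–Banach theorem provides a solution of $Pv=f$ on $\Sigma$ with $\Lambda^lv\in L^2(\Sigma)$. For a non-characteristic equation, tangential regularity of $v$ together with $f\in H^l$ implies $v\in H^l_{\rm loc}(\Sigma)$ [21, Theorem B.2.9]. Hence $v\in C^{l-2}$, and it remains to cut $v$ off. ∎

## 4 The standard continuum limit. The SKP equation

### 4.1 An exact expansion

Let $(x,y,t)=(t_1,t_2,t_3)$. Elimination of the auxiliary potential from the SKP equation [1, (2.1)] leaves

$$
\Phi_x^2(\Phi_{xxxx}-\Phi_{xt}+3\Phi_{yy})-\Phi_x\Phi_{xx}(4\Phi_{xxx}-\Phi_t)-3\Phi_y^2\Phi_{xx}+3\Phi_{xx}^3=0. \tag{4.1}
$$

We choose the grid generated by

$$
h_1=(0,\epsilon^2,0),\qquad h_2=(\epsilon,0,0),\qquad h_3=(2\epsilon,0,-\epsilon^3/4) \tag{4.2}
$$

and introduce the operators

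$$
X=\frac{d_2}{2\epsilon},\quad Y=\frac{d_1}{2\epsilon^2},\quad Z=\frac{s_2-s_1}{\epsilon^2},\quad R=\frac{d_3-2d_2}{2\epsilon^3},\quad Q=\frac{3s_1-4s_2+s_3}{\epsilon^4}.
$$

They are even in $\epsilon$ and bounded from $C^4$ to $C^0$, uniformly in $\epsilon$. On smooth functions they tend respectively to

$$
\partial_x,\qquad\partial_y,\qquad\partial_x^2,\qquad\partial_x^3-\tfrac14\partial_t,\qquad\partial_x^4-\partial_x\partial_t+3\partial_y^2 .
$$

Substitute $d_3=4\epsilon X+2\epsilon^3R$ and $s_3-s_1=4\epsilon^2Z+\epsilon^4Q$ into (2.2). Writing $X$ for $Xu$, and so on, we obtain the exact identity

$$
\mathcal F_\epsilon[u]:=-\epsilon^{-6}H=X^2Q-4XZR-3Y^2Z+3Z^3+\epsilon^2\big(\tfrac74Z^2Q-Y^2Q-R^2Z\big)+\tfrac14\epsilon^4ZQ^2. \tag{4.3}
$$

Thus $\mathcal F_0[\Phi]=0$ is equation (4.1).

**Theorem 1 (Clifford lattices and the SKP equation).** *Let $\Phi:\Omega\to\mathbb C$ be a smooth map on a domain $\Omega\subset\mathbb R^3$, with $\Phi_x\ne0$ everywhere. Then $\Phi$ solves the SKP equation (4.1) if and only if it is Clifford approximable on the grid (4.2).*

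### 4.2 A weighted estimate

Let $\Sigma=\{|x|<a\}$ and $\mathcal E=\{X,Y,Z,R,s_2\}$. Set $\|w\|_\sigma^2=\sum m|w|^2$, where $m=e^{\sigma x^2}$.

**Lemma 3.** *There is a constant $C$ such that, for $\sigma\ge1$, $\epsilon<\epsilon_0(\sigma)$ and every finitely supported grid function $w$ on $\Sigma$,*

$$
\|w\|_\sigma+\sum_{E\in\mathcal E}\|Ew\|_\sigma\le C\sigma^{-1/4}\|Qw\|_\sigma. \tag{4.4}
$$

**Proof.** Write $Q=\sum_Tc_TT$ as a combination of six shifts. Let $\xi_T$ be the displacement of $x$ under $T$, and put $Q^{(j)}=\sum_Tc_T\xi_T^jT$. Then

$$
Q^{(1)}=4R,\quad Q^{(2)}=12Z+4\epsilon^2Q,\quad Q^{(3)}=24X+4\epsilon^2Q^{(1)},\quad Q^{(4)}=12s_2+4\epsilon^2Q^{(2)}. \tag{4.5}
$$

The adjoint of $T$ with respect to the weight $m$ is $T^\dagger=e^{-2\sigma\xi_Tx+\sigma\xi_T^2}\,T^{-1}$. Hence $T^\dagger T'=e^{2\sigma\xi_T\xi_{T'}}T'T^\dagger$, and expansion of the exponential gives Treves' identity

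$$
\|Q^{(j)}w\|_\sigma^2=\sum_{k\ge0}\frac{(2\sigma)^k}{k!}\|Q^{(j+k)\dagger}w\|_\sigma^2 .
$$

Let $1\le j\le4$. The terms with $j+k\le4$ are compared with the corresponding terms of the identity for $j=0$. The others are small, because $\|Q^{(l)\dagger}w\|_\sigma\le C_\sigma2^l\epsilon^{l-4}\|w\|_\sigma$. Therefore

$$
\|Q^{(j)}w\|_\sigma\le C\sigma^{-j/2}\|Qw\|_\sigma+C_\sigma\epsilon\|w\|_\sigma .
$$

Since $2T_2=s_2+2\epsilon X$, it follows from (4.5) that $\|w\|_\sigma\le C\sigma^{-2}\|Qw\|_\sigma$ for small $\epsilon$. Consequently,

$$
\sigma^{1/2}\|Rw\|_\sigma+\sigma\|Zw\|_\sigma+\sigma^{3/2}\|Xw\|_\sigma+\sigma^2\big(\|s_2w\|_\sigma+\|w\|_\sigma\big)\le C\|Qw\|_\sigma. \tag{4.6}
$$

It remains to estimate $Yw$. Combining the identities $|d_kw|^2+|s_kw|^2=2s_k(|w|^2)$ with the coefficients $3,-4,1$, we find

$$
12|Yw|^2+16\,{\rm Re}(Rw\,\overline{Xw})+4\epsilon^2|Rw|^2+2\,{\rm Re}(Qw\,\overline{s_1w})-4|Zw|^2+|4Zw+\epsilon^2Qw|^2=2Q(|w|^2).
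$$

We multiply by $m$, sum over the grid and drop the non-negative terms $4\epsilon^2|Rw|^2$ and $|4Zw+\epsilon^2Qw|^2$. By (4.6), the mixed terms and the term $4|Zw|^2$ contribute $O(\sigma^{-2})\|Qw\|_\sigma^2$.

As for the right-hand side, $Qm=X(m''')+o(1)$ on $\Sigma$ as $\epsilon\to0$. Moreover $X(|w|^2)={\rm Re}(Xw\,\overline{s_2w})$ and $|m'''|\le C\sigma^3m$. Summation by parts and (4.6) then yield

$$
\Big|\sum m\,Q(|w|^2)\Big|\le C\sigma^3\|Xw\|_\sigma\|s_2w\|_\sigma+o(1)\|w\|_\sigma^2\le C\sigma^{-1/2}\|Qw\|_\sigma^2 .
$$

This proves (4.4). ∎

### 4.3 Proof of Theorem 1

If $\Phi$ is Clifford approximable, we take $r=4$ and let $\epsilon\to0$ in (4.3). This gives (4.1).

Conversely, let $\Phi$ be a solution and choose $\Sigma\supset K$. By (4.3), the coefficient of $Q$ in $P_\epsilon$ is $\Phi_x^2+O(\epsilon^2)$. After division by this coefficient and a cut-off away from $K$,

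$$
P_\epsilon=Q+b_XX+b_YY+b_ZZ+b_RR,
$$

where the coefficients and their derivatives, up to any prescribed order, are bounded uniformly in $\epsilon$.

The operators $Q,Z$ are symmetric and $X,Y,R$ are antisymmetric. The product rules

$$
2d_k(bw)=s_kb\,d_kw+d_kb\,s_kw,\qquad 2s_k(bw)=s_kb\,s_kw+d_kb\,d_kw
$$

express each $E(bw)$, $E\in\mathcal E$, as a combination of $\epsilon^2Qw$ and the $E'w$, $E'\in\mathcal E$, with bounded coefficients. The least obvious case is

$$
2R(bw)=s_3b\,Rw+2(3Zb+\epsilon^2Qb)Xw+(2Xb+\epsilon^2Rb)(3Zw+\epsilon^2Qw)+Rb\,s_2w .
$$

Accordingly,

$$
|P_\epsilon^tw-Qw|\le C\Big(\sum_{E\in\mathcal E}|Ew|+\epsilon^2|Qw|\Big).
$$

For a fixed large $\sigma$ and small $\epsilon$, Lemma 3 gives $\|Qw\|_\sigma\le2\|P^t_\epsilon w\|_\sigma$, and hence (B).

If (4.4) is applied to samples of a test function and $\epsilon\to0$, it becomes the same inequality for the limit operators $Q_0,E_0$ in weighted $L^2$. By density, it holds for all Schwartz functions supported in $\Sigma$. The product rules show that $P^t=Q_0+\sum_E\tilde b_EE_0$ with $\tilde b_E\in C_c^\infty$. Thus

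$$
\Lambda^{-l}P^t\Lambda^l=Q_0+\sum_{E\in\mathcal E}(\Lambda^{-l}\tilde b_E\Lambda^l)E_0 .
$$

The operators in brackets are bounded on $L^2$ of the planes $x={\rm const}$, uniformly in $x$, and commute with the weight. Applying the limit of (4.4) to $\Lambda^{-l}w$, with $\sigma$ large depending on $l$, we obtain (3.2). The planes $x={\rm const}$ are non-characteristic, so that (A) holds by Lemma 2.

Lemma 1 now provides maps $\Phi^\epsilon$ with $H=0$. The difference of their values along any edge is $\epsilon(n\Phi_x+o(1))$ with a non-zero integer $n$. Hence they define Clifford lattices. ∎

## 5 The natural continuum limit. Quasi-conformal mappings

### 5.1 SKP mappings and their type

Let $h_k=\epsilon e_k$ be the steps of the cubic grid in coordinates $x_1,x_2,x_3$, and let $\mathcal F_\epsilon=\epsilon^{-4}H$. By (2.3), the limit equation is

$$
\sum_{k=1}^3A_k\,\partial_k^2\Phi=0,\qquad A_1=(\partial_2\Phi)^2-(\partial_3\Phi)^2\quad\text{and cyclically.} \tag{5.1}
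$$

Introduce new variables by $\partial_x=\partial_2+\partial_3$, $\partial_y=\partial_1+\partial_3$, $\partial_t=\partial_1+\partial_2$. We call $\Phi$ *regular* if $A_1A_2A_3\ne0$, that is, if the four points $0,\Phi_x,\Phi_y,\Phi_t$ are distinct. Division of (5.1) by $-\Phi_x\Phi_y\Phi_t$ then gives

$$
(\partial_t-\partial_y)\ln\Phi_x+(\partial_x-\partial_t)\ln\Phi_y+(\partial_y-\partial_x)\ln\Phi_t=0. \tag{5.2}
$$

This is the equation [1, (6.2)] of *SKP mappings*. Wherever $\Phi_y/\Phi_x$ is not real, such a mapping is locally a family of quasi-conformal mappings with parameter $t$, up to orientation.

Since $A_1+A_2+A_3=0$, the principal part of (5.1) is determined by

$$
p=-\frac{A_1}{A_3}=\frac{\Phi_x(\Phi_t-\Phi_y)}{\Phi_t(\Phi_x-\Phi_y)},\qquad q=1-p .
$$

Here $p$ is a cross-ratio of $0,\Phi_x,\Phi_y,\Phi_t$, and it is real exactly when these points lie on a circle or line. We say that $\Phi$ is of *constant type* if $p$ is nowhere real or everywhere real. Every regular map is of constant type near each point of an open dense set.

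If $p$ is real, we may permute the axes so that $0<p<1$, and (5.1) is hyperbolic. If $p$ is not real, (5.1) is neither hyperbolic nor elliptic, and it has the four real characteristic directions $(\pm1,\pm1,1)$. In that case, plane wave perturbations of a linear Clifford lattice obey $\cos\theta_3=p\cos\theta_1+q\cos\theta_2$. Iteration of the dSKP equation therefore amplifies errors by factors $e^{c/\epsilon}$.

Solutions need not be analytic in either case. Examples are holomorphic functions of $\sum_{\pm\pm}f_{\pm\pm}(x_3\pm x_1\pm x_2)$, where the four functions $f_{\pm\pm}$ are merely smooth.

**Theorem 2 (Clifford lattices and SKP mappings).** *Let $\Phi:\Omega\to\mathbb C$ be a smooth regular map of constant type on a domain $\Omega\subset\mathbb R^3$. The following are equivalent.*

1. *$\Phi$ is an SKP mapping.*
2. *$\Phi$ is Clifford approximable on the cubic grid.*
3. *Near each compact subset of $\Omega$, $\Phi$ is a $C^1$ limit of maps defining Clifford lattices of mesh $\epsilon\to0$ on that subset.*

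### 5.2 A Carleman estimate

Set

$$
L_k=\epsilon^{-2}(s_3-s_k)\quad(k=1,2),\qquad D=L_1-L_2,\qquad L=pL_1+qL_2=L_2+pD .
$$

The twelve edges of the octahedron give difference quotients $\nabla_e=\epsilon^{-1}(T_j^{\pm1}-T_k^{\pm1})$, $j\ne k$. We write

$$
|\nabla w|^2=\sum_e|\nabla_ew|^2,\qquad [w]^2=\sum_k\big(|w_k|^2+|w_{\bar k}|^2\big).
$$

Each of the operators $\epsilon L_k$ and $\epsilon^{-1}d_k$ is a sum of two edge quotients.

**Lemma 4.** *Let $p$ be smooth on $\mathbb R^3$ and constant outside a compact set. Suppose that either ${\rm Im}\,p\neq0$ everywhere or $0<p<1$ everywhere. Put $\Sigma=\{|x_3|<a\}$ and $\phi=e^{\lambda(x_3+a+1)}$. Then there is a constant $C$ such that, for large $\lambda$, $\epsilon<\epsilon_0(\lambda)$ and every finitely supported grid function $w$ on $\Sigma$,*

$$
\lambda\,\big\|e^\phi(|\nabla w|+[w])\big\|\le C\|e^\phi Lw\|. \tag{5.3}
$$

**Proof.** Throughout, $\epsilon$ is small depending on $\lambda$, and constants are independent of both. Set $u=e^\phi w$, $f=e^\phi Lw$ and $\delta=\epsilon^{-1}d_3$. Let $\rho=\phi'$, so that $\rho\ge\lambda$ near $\Sigma$, and put

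$$
N=|\nabla u|+\rho[u],\qquad I_0=\sum\rho\big(|\delta u|^2+\rho^2|u|^2\big),\qquad I_1=\sum\rho N^2 .
$$

*The conjugated operator.* With $\vartheta_\pm=\pm(\phi(x_3\pm\epsilon)-\phi(x_3))$, we have $e^\phi L_2e^{-\phi}=S+iB$, where

$$
\epsilon^2S=\cosh\vartheta_+\,T_3+\cosh\vartheta_-\,T_3^{-1}-s_2,\qquad
i\epsilon^2B=-\sinh\vartheta_+\,T_3+\sinh\vartheta_-\,T_3^{-1}.
$$

The operators $S,B,D$ are self-adjoint, and $D$ commutes with $S$, $B$ and $e^\phi$. For a fixed smooth real function $g$ with bounded derivatives, Taylor expansion of the coefficients gives the pointwise bounds

$$
|Bu|+|Su-L_2u|\le C\rho N,\qquad |[S,g]u|+|[B,g]u|+|[D,g]u|\le CN. \tag{5.4}
$$

Write $p=\alpha+i\beta$. Then $f=U+iV$ with $U=Su+\alpha Du$ and $V=Bu+\beta Du$. Taking inner products to be linear in the first argument, we obtain

$$
\|f\|^2=\|U\|^2+\|V\|^2+2\,{\rm Im}\langle Su,Bu\rangle+2\,{\rm Im}\langle Su,\beta Du\rangle-2\,{\rm Im}\langle Bu,\alpha Du\rangle. \tag{5.5}
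$$

*The positive commutator.* The first mixed term equals $\langle[S,iB]u,u\rangle$. With $\gamma=\sinh(\vartheta_+-\vartheta_-)$, direct multiplication shows that it is

$$
\epsilon^{-4}\sum\Big\{\gamma|d_3u|^2+\big(2\gamma\cosh(\vartheta_++\vartheta_-)-s_3\gamma\big)|u|^2\Big\}.
$$

As $\epsilon\to0$, the coefficients of $|\delta u|^2$ and $|u|^2$ tend uniformly to $\phi''=\lambda\rho$ and to $4\phi''\phi'^2-\phi''''\ge3\lambda\rho^3$. Hence this term is at least $\frac12\lambda I_0$.

*The other mixed terms.* If $O$ is a self-adjoint operator commuting with $D$ and $g$ is real, then

$$
2i\,{\rm Im}\langle Ou,gDu\rangle=\langle[D,g]u,Ou\rangle-\langle[O,g]u,Du\rangle. \tag{5.6}
$$

Suppose first that $\beta$ vanishes nowhere. Then $|Du|\le C(|V|+\rho N)$ and $|Su|\le C(|U|+|V|+\rho N)$. By (5.4) and (5.6), the last two terms of (5.5) are bounded in modulus by

$$
C\sum N(|U|+|V|+\rho N)\le\|U\|^2+\|V\|^2+CI_1 .
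$$

Suppose next that $\beta=0$, so that only the last term of (5.5) is present. By (5.4), $|\langle[D,\alpha]u,Bu\rangle|\le CI_1$. Furthermore, $[B,\alpha]u$ is a combination of $u_3$ and $u_{\bar3}$ whose coefficients and their $x_1,x_2$-derivatives are $O(\rho)$. Since

$$
\epsilon^2D=T_1^{-1}(T_2-T_1)(T_1-T_2^{-1}),
$$

one summation by parts gives $|\langle[B,\alpha]u,Du\rangle|\le CI_1$.

In both cases,

$$
\tfrac12\lambda I_0\le\|f\|^2+CI_1. \tag{5.7}
$$

*Recovery of the edge quotients.* The ratio $p/q$ is never a negative real number. Therefore the function $\omega=\bar p/|p|+\bar q/|q|$ satisfies ${\rm Re}(\omega p)\ge c$ and ${\rm Re}(\omega q)\ge c$ for some $c>0$. With $\nabla_{k\pm}=\epsilon^{-1}(T_3-T_k^{\pm1})$, we have the operator identity

$$
s_3L_k=\nabla_{k+}^*\nabla_{k+}+\nabla_{k-}^*\nabla_{k-}-\delta^*\delta,\qquad k=1,2 .
$$

We use it in $\langle\omega\rho Lu,s_3u\rangle$ and sum by parts. The first differences of $\omega\rho p$ and $\omega\rho q$ are $O(\epsilon\rho^2)$, while $\epsilon|L_ku|\le CN$. Consequently,

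$$
{\rm Re}\langle\omega\rho Lu,s_3u\rangle\ge c\sum\rho\sum_{k,\pm}|\nabla_{k\pm}u|^2-CI_0-C\sum\rho^2[u]N .
$$

The quotients $\nabla_{k\pm}u$ and $\delta u$ join one vertex of the octahedron to all the others, and so they control $|\nabla u|$ pointwise. Also, $|Lu|\le|f|+C\rho N$ by (5.4). It follows that

$$
I_1\le CI_0+C\sum\rho[u]\big(|f|+\rho N\big)\le CI_0+CI_0^{1/2}\big(\lambda^{-1/2}\|f\|+I_1^{1/2}\big),
$$

whence $I_1\le CI_0+C\lambda^{-1}\|f\|^2$. Together with (5.7), this gives $\lambda I_1\le C\|f\|^2$ for large $\lambda$. Since $\rho\ge\lambda$ and $e^\phi(|\nabla w|+[w])\le CN$, the estimate (5.3) follows. ∎

### 5.3 Proof of Theorem 2

It is clear that (2) implies (3). Assume (3) and work in a small ball. Each of the three factors in (2.1) compares two parallel edges and tends to 1, so that their principal logarithms add up to zero. After division by $\epsilon$, this is a vanishing sum of difference quotients of three functions which converge uniformly to $\ln\Phi_y$, $\ln\Phi_t$ and $\ln\Phi_x$. Summation against a test function yields (5.2) in the limit. Thus (1) holds.

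Now assume (1). At the map (3.1), we have $\epsilon^{-2}\pi_1=A_2+O(\epsilon)$ and $\epsilon^{-2}\pi_2=-A_1+O(\epsilon)$. Linearization of (2.3) and division by $A_3$ therefore give

$$
P_\epsilon=L+\sum_eb_e\nabla_e. \tag{5.8}
$$

The $O(\epsilon)$ corrections to the coefficients of $L_k$ have been absorbed in the $b_e$, which is possible because $\epsilon L_k$ is a sum of edge quotients. The $b_e$ are functions of position and $\epsilon$, as differentiable as required.

We cut the $b_e$ off away from $K$. The values of $p$ lie in a convex set, namely an open half-plane or the interval $(0,1)$. Hence $p$ may be interpolated to a constant away from $K$ in such a way that Lemma 4 applies.

The transpose of an edge quotient is again an edge quotient, so that

$$
|P_\epsilon^tw-Lw|\le C(|\nabla w|+[w]).
$$

For a fixed large $\lambda$, this difference is absorbed by (5.3). Since $\|[w]\|^2=6\|w\|^2$, condition (B) follows.

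As in Section 4.3, the estimate (5.3) passes to the limit operator $L_0=\partial_3^2-p\,\partial_1^2-q\,\partial_2^2$, and $P^t-L_0$ is of first order. The operator $\Lambda^{-l}p\Lambda^l-p$ is tangential of order $-1$, and it multiplies the tangential operator $\partial_2^2-\partial_1^2$. Therefore $\Lambda^{-l}P^t\Lambda^l-L_0$ is bounded in the weighted norm by first derivatives and the function itself, with a constant independent of $\lambda$. Taking $\lambda$ large, we obtain (3.2), and Lemma 2 gives (A).

Lemma 1 now applies. By regularity, adjacent values of $\Phi^\epsilon$ are distinct, and (2) is proved. ∎

## 6 The Boussinesq reduction

If $h_1+h_2+h_3=0$, the grid becomes a triangular lattice in the plane $\mathbb R^3/\mathbb R(1,1,1)$. The octahedron becomes the hexagon of neighbours of a vertex, and (2.1) is the discrete Schwarzian Boussinesq equation [1, (5.6)]; see also [24]. The corresponding *SBQ mappings* are the solutions of (5.2) with $\Phi_x+\Phi_y+\Phi_t=0$.

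Theorem 2 does not ensure that the approximating lattices respect this reduction, so a separate argument is required. The linearized lattice equation has two oscillatory modes in addition to the slowly varying one, and all three must be controlled.

**Theorem 3 (Triangular lattices and SBQ mappings).** *A smooth map $\Phi$ with non-vanishing Jacobian on a plane domain $\Omega$ is an SBQ mapping if and only if it is Clifford approximable on the triangular grid.*

**Proof.** The point $0$ is the centroid of the non-degenerate triangle $\Phi_x,\Phi_y,\Phi_t$. Hence $\Phi$ is regular and $p$ is nowhere real. That approximability implies (5.2) is seen as in Section 5.3.

Conversely, let $\Phi$ be an SBQ mapping. On covectors with $\xi_1+\xi_2+\xi_3=0$, the symbol $\xi_3^2-p\xi_1^2-q\xi_2^2$ vanishes only at $\xi=0$. The reduced equation is therefore elliptic, and $\Phi$ is real analytic [25]. The form (5.8) remains valid, and at $\epsilon=0$ its coefficients are analytic in $\Omega$.

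We now give each grid point the weight $\epsilon^2$ in norms. Since $\|w\|\le C\|\nabla w\|$ for $w$ supported in $K$, condition (B) follows once we show that $\|\nabla w\|\le C\|P_\epsilon^tw\|$. Suppose, to the contrary, that along a sequence $\epsilon\to0$ there are functions $w$ supported in $K$ with

$$
\|\nabla w\|=1,\qquad\|P_\epsilon^tw\|\to0 .
$$

Then $\|Lw\|$ is bounded. As $L_2$ and $D$ are commuting self-adjoint operators,

$$
{\rm Im}\langle Lw,Dw\rangle=\epsilon^2\sum({\rm Im}\,p)\,|Dw|^2 .
$$

Consequently, $\|L_1w\|$ and $\|L_2w\|$ are bounded.

*Localization in frequency.* Let $\hat w(\theta)=\epsilon^2\sum_nw\,e^{-i\theta\cdot n}$, defined on the torus $\theta_1+\theta_2+\theta_3\equiv0 \pmod{2\pi}$. The symbols of $L_1$ and $L_2$ are $2\epsilon^{-2}(\cos\theta_3-\cos\theta_k)$. Their common zeros form the set

$$
\mathcal Z=\{0,\pm\theta_*\},\qquad\theta_*=\tfrac{2\pi}3(1,1,1).
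$$

Expansion at these three points shows that the sum of the moduli of the two symbols is at least $c\,\epsilon^{-2}|\theta|\,{\rm dist}(\theta,\mathcal Z)$. The symbols of the $\nabla_e$ are $O(|\theta|/\epsilon)$. By Plancherel's theorem, the frequencies with ${\rm dist}(\theta,\mathcal Z)\ge\tau\epsilon$ contribute at most $C/\tau^2$ to $\|\nabla w\|^2$.

*The three modes.* Put $\kappa=e^{i\theta_*\cdot n}$ and consider the distributions

$$
W^0_\epsilon(\chi)=\epsilon^2\sum w\chi,\qquad W_\epsilon^\pm(\chi)=\epsilon\sum w\,\kappa^{\pm1}\chi .
$$

For $\nabla_e=\epsilon^{-1}(T_1-T_2^{-1})$, we have

$$
\nabla_e(\kappa^{\pm1}\chi)=\pm i\sqrt3\,\epsilon^{-1}\kappa^{\pm1}\chi+O(\|\chi\|_{C^1}).
$$

Summation by parts thus bounds all three distributions by $C\|\chi\|_{C^1}$. Along a subsequence they converge to distributions $W^0,W^\pm$ supported in $K$.

For smooth $\chi$, Taylor expansion of (5.8) gives

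$$
P_\epsilon\chi=P\chi+O(\epsilon),\qquad
P_\epsilon(\kappa^{\pm1}\chi)=\epsilon^{-1}\kappa^{\pm1}\big(P_\pm\chi+O(\epsilon)\big),
$$

with remainders measured in $C^1$. Here

$$
P_\pm=\pm i\sqrt3\,(\partial_3-p\,\partial_1-q\,\partial_2)+a_\pm,
$$

and the functions $a_\pm$ are analytic. Since $P^t_\epsilon w\to0$, we conclude that $P^tW^0=0$ and $P_\pm^tW^\pm=0$.

All three operators are elliptic on the plane and have analytic coefficients. Their distributional solutions are therefore analytic [21, Theorem 8.6.1]. Having compact support, $W^0$ and $W^\pm$ vanish.

Testing with exponentials, we see that $\hat w(\epsilon\xi)$ and $\epsilon^{-1}\hat w(\epsilon\xi\pm\theta_*)$ tend to zero boundedly for $|\xi|\le\tau$. Hence the frequencies with ${\rm dist}(\theta,\mathcal Z)\le\tau\epsilon$ contribute $o(1)$ to $\|\nabla w\|^2$. For large $\tau$ this contradicts $\|\nabla w\|=1$, and (B) is established.

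Finally, apply (B) on a compact neighbourhood of $K$ and let $\epsilon\to0$. This gives $\|w\|_{L^2}\le C\|P^tw\|_{L^2}$ for test functions supported there. By duality, $Pv=f$ has an $L^2$ solution near $K$, and elliptic regularity yields (A). Lemma 1 completes the proof. ∎

Two limitations should be noted. The lattices constructed here are not unique, and no boundary values are prescribed. Moreover, Theorem 2 does not cover SKP mappings near points where their type changes, and we do not know whether these are always Clifford approximable.
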